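\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}[theoremalph]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\deph}{\operatorname{DEPH}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Ws}{W^s_{\rm ch}}
\newcommand{\Wu}{W^u_{\rm ch}}

\begin{document}

\title{Finiteness of chain recurrence classes far from heterodimensional cycles in the $C^r$-topology}
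\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r\in\mathbb{N}_{\geq2}\cup\{\infty\}$. We consider dynamically coherent, plaque expansive partially hyperbolic diffeomorphisms that preserve an orientation of their 1-dimensional center bundle. If such a map cannot be $C^r$-approximated by maps with a heterodimensional cycle, we prove that it has finitely many chain recurrence classes, apart from those which lie in finitely many center arcs. It follows that a $C^r$-generic map of this kind either has robust heterodimensional dynamics, or has a chain recurrent set made of finitely many homoclinic classes and of isolated periodic orbits. We also prove a topological form of the $C^r$-stability conjecture for these maps: $\Omega$-stability implies expansiveness and shadowing on the non-wandering set.
\end{abstract}

\section{Introduction}

Two conjectures lie behind the search for closing and connecting lemmas. The stability conjecture says that an $\Omega$-stable diffeomorphism satisfies Axiom A. The density conjecture of Palis~\cite{Pa00} says that every diffeomorphism is approximated by a hyperbolic one, or by one with a homoclinic tangency or a heterodimensional cycle. In particular, it predicts that a typical system far from these bifurcations splits into finitely many pieces.

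In the $C^1$-topology, the first conjecture was proved by Ma\~n\'e~\cite{Ma} and Palis~\cite{Pa88}, and the second one was proved on surfaces by Pujals and Sambarino~\cite{PS}. In higher dimensions, Crovisier~\cite{Cr11} showed that the chain recurrence classes of a $C^1$-generic map far from both bifurcations are partially hyperbolic, and Crovisier and Pujals~\cite{CP} showed that such a map has finitely many attractors. For partially hyperbolic maps with 1-dimensional center, $C^1$-open and densely, there are finitely many quasi-attractors~\cite{CPS}, and there is either a trapping region or robust transitivity~\cite{CPo}. These works do not bound the number of classes of saddle type, and they do not exclude aperiodic classes. They also depend on perturbation techniques which are specific to the $C^1$-topology.

For $r\geq2$ and a 1-dimensional center, Gan and Shi~\cite{GS} proved the $C^r$-closing lemma and asked whether the $C^r$-stability conjecture holds. Shi and Wang~\cite{SW} then proved the $C^r$-chain closing lemma, assuming dynamical coherence and an invariant orientation of the center. In this paper we turn from the perturbation lemmas to the two conjectures.

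\medskip

We first fix the terminology. Let $M$ be a closed manifold and $f\in\diff^r(M)$. We write $x\dashv y$ if for every $\e>0$ some $\e$-pseudo orbit of positive length goes from $x$ to $y$. The set $\CR(f)=\{x\colon x\dashv x\}$ is partitioned into \emph{chain recurrence classes} by the relation $x\dashv y\dashv x$. For a class $C$ and any $z\in C$, the \emph{chain stable} and \emph{chain unstable} sets of $C$ are
$$\Ws(C)=\{y\colon y\dashv z\},\qquad \Wu(C)=\{y\colon z\dashv y\}.$$
A class is \emph{aperiodic} if it contains no periodic point.

For a hyperbolic periodic point $P$, we denote by $W^s(P)$ and $W^u(P)$ the invariant manifolds of its orbit. The closure of their transverse intersections is the \emph{homoclinic class} of $P$. Two hyperbolic periodic points $P,Q$ with different stable dimensions form a \emph{heterodimensional cycle} if $W^u(P)$ meets $W^s(Q)$ and $W^u(Q)$ meets $W^s(P)$. We say that $f$ is \emph{$C^r$-far from heterodimensional cycles} if no map in some $C^r$-neighborhood of $f$ has such a cycle.

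The map $f$ is \emph{partially hyperbolic} if it preserves a continuous splitting $TM=E^s\oplus E^c\oplus E^u$ into non-zero bundles such that, for some Riemannian metric and all unit vectors $v^*\in E^*_x$,
$$\|Df\,v^s\|<\min\{1,\|Df\,v^c\|\}\leq\max\{1,\|Df\,v^c\|\}<\|Df\,v^u\|.$$
It is \emph{dynamically coherent} if $E^s\oplus E^c$ and $E^c\oplus E^u$ integrate to invariant foliations. Their intersection is the center foliation $\cF^c$, and the strong foliations are denoted by $\cF^s$ and $\cF^u$. A \emph{center pseudo orbit} is a pseudo orbit whose jumps are along local center plaques. The map is \emph{plaque expansive} if any two bi-infinite center pseudo orbits with small jumps, which stay close enough to each other, lie in the same local center plaques.

\begin{notation}
Throughout, $r\in\mathbb{N}_{\geq2}\cup\{\infty\}$. As in~\cite{SW}, $\deph^r_1(M)$ is the set of dynamically coherent and plaque expansive partially hyperbolic $f\in\diff^r(M)$ such that $\dim E^c=1$ and $Df$ preserves an orientation of $E^c$. A chain recurrence class of such a map is \emph{trivial} if it is contained in finitely many compact center arcs, a closed center leaf being counted as an arc.
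\end{notation}

The set $\deph^r_1(M)$ is open~\cite{HPS}. It contains the derived-from-Anosov maps of $\mathbb{T}^3$, the maps with circle center fibers on 3-nilmanifolds and the discretized Anosov flows, provided that the center orientation is preserved; see~\cite{SW}. Partial hyperbolicity rules out homoclinic tangencies, so cycles are the only bifurcation in the conjecture of Palis. Our main result needs no genericity assumption.

\begin{theoremalph}\label{A}
Let $f\in\deph^r_1(M)$ be $C^r$-far from heterodimensional cycles.
\begin{enumerate}
\item There is $\Delta>0$ such that, for every nontrivial class $C$ and every $z\in C$, the center arc of radius $\Delta$ around $z$ is contained in $\Ws(C)$ or is contained in $\Wu(C)$.
\item The map $f$ has finitely many nontrivial chain recurrence classes.
\end{enumerate}
\end{theoremalph}

\begin{remark}
The hypothesis on cycles is needed. The product of an Anosov map with a circle diffeomorphism close to the identity can have infinitely many nontrivial classes.
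\end{remark}

Following~\cite{LT}, a map has \emph{robust heterodimensional dynamics} if it has two hyperbolic basic sets of different stable dimensions such that, for every $C^1$-close map, the unstable set of each continuation meets the stable set of the other.

\begin{corollaryalph}\label{B}
There is a dense $G_\delta$ subset of $\deph^r_1(M)$ in which every $f$ either has robust heterodimensional dynamics or has the following properties.
\begin{enumerate}
\item The nontrivial classes are finite in number, and each of them is a homoclinic class.
\item Every other class is a single hyperbolic periodic orbit.
\item Periodic points in the same class have the same stable dimension.
\end{enumerate}
\end{corollaryalph}

Thus, $C^r$-generically, an aperiodic class or infinitely many nontrivial homoclinic classes can only occur together with robust heterodimensional dynamics.

A map $f$ is \emph{$C^r$-$\Omega$-stable} if $g|_{\Omega(g)}$ is topologically conjugate to $f|_{\Omega(f)}$ for every $g$ in a $C^r$-neighborhood of $f$. Every $C^r$-structurally stable map has this property.

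\begin{theoremalph}\label{C}
Let $f\in\deph^r_1(M)$ be $C^r$-$\Omega$-stable. Then the periodic points of $f$ are hyperbolic and dense in $\Omega(f)$, and $f|_{\Omega(f)}$ is expansive and has the shadowing property.
\end{theoremalph}

So $f|_{\Omega(f)}$ is hyperbolic in the topological sense. In particular it has a finite spectral decomposition and Markov partitions~\cite{AH}.

\begin{remark}
These results fall short of the two conjectures in two respects. We do not prove that the isolated periodic orbits in Corollary~\ref{B} are finite in number. Nor do we exclude invariant measures with zero center exponent, so neither Corollary~\ref{B} nor Theorem~\ref{C} gives Axiom A.
\end{remark}

\begin{remark}
We use the perturbation of~\cite{GS,SW}, which pushes all points along the center direction. Those papers use it at small parameters in order to create orbits. We follow it over a parameter interval of fixed length. The new step is Proposition~\ref{collapse}: a barrier which blocks two different periodic itineraries cannot disappear without producing a heterodimensional cycle. Barriers of a related kind appear in the central models of Crovisier~\cite{Cr10} and in the work of Kleptsyn and Volk on interval skew products~\cite{KV}. The creation of cycles from saddle-nodes with strong homoclinic intersections is known from~\cite{BD}.
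\end{remark}

\section{Leaf conjugacy and lifted dynamics}

In this section $f\in\deph^r_1(M)$ is fixed. The preparation has three parts.
\begin{itemize}
\item We represent the maps close to $f$ as motions along the center leaves of $f$.
\item We replace pseudo orbits by center pseudo orbits in a canonical way, and find two independent loops at each point of a nontrivial class.
\item We lift the dynamics along center pseudo orbits to increasing maps of $\RR$. Trapping regions then give barriers for the lifted maps, however long the center arcs become during a loop.
\end{itemize}

\subsection{Preliminary settings}

For $x\in M$ and $t\in\RR$, let $x+t$ be the point of $\cF^c(x)$ at signed length $t$ from $x$. This defines a continuous flow on $M$. An $\e$-center pseudo orbit is a sequence $(x_k)$ with
$$f(x_k)=x_{k+1}+e_k,\qquad |e_k|\leq\e.$$
By plaque expansiveness there is $\e_0>0$ such that, if two bi-infinite $\e_0$-center pseudo orbits satisfy $d(x_k,y_k)\leq\e_0$ for all $k$, then $y_k=x_k+t_k$ with $|t_k|\leq 2d(x_k,y_k)$.

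We use the local product structure in the following form.
\begin{itemize}
\item[(LP)] For each $\delta>0$ there is $\rho(\delta)>0$ such that, if $d(z,z')<\rho(\delta)$, then for some $|t|<\delta$ the leaf $\cF^u(z')$ meets $\cF^s(z+t)$ at a point $\delta$-close to $z$. The same holds with $s$ and $u$ exchanged.
\end{itemize}

Let $C$ be a chain recurrence class. The following facts are standard~\cite{Co}. The restriction $f|_C$ is chain transitive, and $C=\Ws(C)\cap\Wu(C)$. The set $\Ws(C)$ is closed and invariant, and it contains every point whose $\omega$-limit set meets it. Hence it is saturated by $\cF^s$. Every $y\notin\Ws(C)$ belongs to an open set $U$ with $f(\overline U)\subset U$ and $\overline U\cap C=\emptyset$. The symmetric facts hold for $\Wu(C)$.

\begin{lemma}\label{near}
If $z+[-\delta,\delta]\subset\Ws(C)$, then $\Ws(C)$ contains every $z'\in\CR(f)$ with $d(z,z')<\rho(\delta)$. The same holds for $\Wu(C)$.
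\end{lemma}

\begin{proof}
By (LP), some point $y\in\cF^u(z')$ lies in $\Ws(C)$. The $\alpha$-limit set of $y$ lies both in $\Ws(C)$ and in the class of $z'$. So this class is contained in $\Ws(C)$.
\end{proof}

\subsection{Leaf conjugacy}

Fix a $C^\infty$ vector field $X$ which is positively transverse to $E^s\oplus E^u$. Let $X_\tau$ be its flow, and set $f_\tau=X_\tau\circ f$.

\begin{proposition}[\cite{HPS,GS,SW}]\label{leaf}
There are a $C^1$-neighborhood $\cU$ of $f$, a constant $\tau_2>0$ and, for each $g\in\cU$, a homeomorphism $h_g$ of $M$ and a continuous function $s_g\colon M\to\RR$ with the following properties.
\begin{enumerate}
\item Both $h_g$ and $s_g$ depend continuously on $g$, with $h_f=\id$ and $s_f=0$.
\item The map $h_g$ sends center leaves of $f$ onto center leaves of $g$, preserving the orientation, and $\widetilde g=h_g^{-1}\circ g\circ h_g$ satisfies
$$\widetilde g(x)=f(x)+s_g(x).$$
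\item For $0<|\tau|\leq\tau_2$, the function $s_{f_\tau}$ does not vanish and has the sign of $\tau$.
\end{enumerate}
\end{proposition}

Items 1 and 2 are~\cite[Theorems 6.8 and 7.1]{HPS}. The point $h_g(x)$ is taken in a small disk $D(x)\subset\exp_x(F_x)$ around $x$, where $F$ is a smooth bundle close to $E^s\oplus E^u$. Item 3 is~\cite[Proposition 3.1]{SW} applied to true orbits, for a suitable $F$. That result extends~\cite[Proposition 4.17]{GS}.

\subsection{Center shadows and loops}

\begin{lemma}\label{shadow}
There are $L>1$ and $\e_1\in(0,\e_0/2L)$ with the following property. To each bi-infinite $\e$-pseudo orbit $(w_k)$ with $\e\leq\e_1$ one can assign an $L\e$-center pseudo orbit $(x_k)$ with $d(x_k,w_k)\leq L\e$, called its \emph{shadow}. The assignment commutes with the shift and is continuous for the product topology. A true orbit is its own shadow.
\end{lemma}

\begin{proof}
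By~\cite[Theorem 1]{KT}, there is a center pseudo orbit satisfying these bounds for some uniform $L$. After sliding along center plaques and increasing $L$, we may assume $x_k\in D(w_k)$. Take $\e_1$ small. Two $L\e_1$-center pseudo orbits with $x_k\in D(w_k)$ and $d(x_k,w_k)\leq L\e_1$ lie in the same local plaques, so they coincide by transversality. The remaining assertions follow from this uniqueness and from compactness.
\end{proof}

Let $C$ be a class and $z\in C$. An \emph{$\e$-loop at $z$} is an $\e$-pseudo orbit $z=w_0,\dots,w_n=z$ in $C$ with $n\geq1$. For $\e\leq\e_1$, its periodic repetition has a periodic shadow. This shadow lies on the orbit of a periodic center leaf, which we call the \emph{support} of the loop. Two supports are equal or disjoint.

\begin{lemma}\label{loops}
If $C$ is nontrivial, $z\in C$ and $\e\leq\e_1$, then there are two $\e$-loops at $z$ with disjoint supports.
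\end{lemma}

\begin{proof}
Suppose that all $\e$-loops at $z$ have the same support, made of $m$ distinct leaves $\mathcal L_j=f^j(\mathcal L_0)$, $j\in\ZZ/m\ZZ$. We first show that their shadows all lie in one finite union $Y$ of compact center arcs.

This is clear if the leaves are compact. Otherwise each $\mathcal L_j$ is an ordered line. Given one of the shadows, let $y_j$ be its largest point on $\mathcal L_j$. Since $f$ preserves the order, $(y_j)$ is an $L\e$-center pseudo orbit of period $m$. The same is true of the smallest points. Cover $M^m$ by finitely many sets of diameter less than $\e_0$. By plaque expansiveness, all $L\e$-center pseudo orbits of period $m$ lie in finitely many local plaques. So the largest and smallest points stay in a compact arc of each $\mathcal L_j$ which is independent of the loop. This gives $Y$.

Now let $x\in C$. For every $N$, some $\e$-loop at $z$ contains the segment $f^{-N}(x),\dots,f^N(x)$. Repeat this loop periodically and put $x$ at time $0$. As $N\to\infty$, the shadows converge to the orbit of $x$ by Lemma~\ref{shadow}. Hence $x\in Y$, and $C$ is trivial.
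\end{proof}

\subsection{Lifted dynamics}

Let $(x_k)$ be a center pseudo orbit with jumps $e_k$, and let $g\in\cU$. Define
\begin{equation}\label{phi}
\phi_{g,k}(t)=e_k+\int_0^t\|Df|_{E^c_{x_k+t'}}\|\,dt'+s_g(x_k+t).
\end{equation}
Then $\widetilde g(x_k+t)=x_{k+1}+\phi_{g,k}(t)$. The map $\phi_{g,k}$ is an increasing homeomorphism of $\RR$, because it lifts an orientation preserving homeomorphism between two leaves. Its value depends continuously on $(g,x_k,e_k,t)$.

A \emph{lifted orbit} is a sequence of heights $(t_k)$ with $t_{k+1}=\phi_{g,k}(t_k)$. It projects to the true $g$-orbit $h_g(x_k+t_k)$. For a finite segment $x_0,\dots,x_n$ we write $\Phi_g=\phi_{g,n-1}\circ\dots\circ\phi_{g,0}$. By Proposition~\ref{leaf}, for $0<\tau\leq\tau_2$ we have
\begin{equation}\label{mono}
\Phi_{f_\tau}\geq\Phi_f+\min|s_{f_\tau}|,\qquad
\Phi_{f_{-\tau}}\leq\Phi_f-\min|s_{f_{-\tau}}|.
\end{equation}

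Suppose that the center pseudo orbit has period $n$. A fixed point $p$ of its return map $\Phi_g$ projects to a periodic point $P$ of $g$. We call $p$ \emph{contracting} (resp. \emph{expanding}) if $P$ is hyperbolic and its center direction is contracted (resp. expanded). In that case $p$ is an attracting (resp. repelling) fixed point of $\Phi_g$. When $g$ is perturbed there is exactly one fixed point near $p$, and it corresponds to the continuation of $P$.

\begin{lemma}\label{asym}
Let $(y_k)$ be a center pseudo orbit of period $n$, and let $p$ be a contracting fixed point of its return map $\Phi_g$, projecting to $P$. Let $(x_k)$ be a center pseudo orbit with $d(x_k,y_k)\to0$ as $k\to-\infty$.
\begin{enumerate}
\item Exactly one lifted orbit $(u_k)$ along $(x_k)$ satisfies $u_{-jn}\to p$ as $j\to+\infty$. It projects into $W^u(P)$.
\item The height $u_0$ depends continuously on $g$, and on $(x_k)$ for the uniform distance on $k\leq0$.
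\item If $\eta>0$ is small and a lifted orbit has $t_0<u_0$, then $t_{-jn}<p-\eta$ for all large $j$.
\end{enumerate}
The symmetric statements hold for an expanding fixed point $q$ and $k\to+\infty$. In particular, a lifted orbit lying above the one which converges to $q$ satisfies $t_{jn}>q+\eta$ for all large $j$.
\end{lemma}

\begin{proof}
Let $I=[p-\eta,p+\eta]$, with $\eta$ small. Then $\Phi_g$ maps $I$ into its interior and $\bigcap_j\Phi_g^j(I)=\{p\}$. For $j\geq j_0$, the lifted map from time $-(j+1)n$ to time $-jn$ is close to $\Phi_g$, so it also maps $I$ into its interior. The same $j_0$ works for all nearby $g$ and $(x_k)$.

Consider the lifted orbits with $t_{-jn}\in I$ for all $j\geq j_0$. Their heights at time $0$ form a non-empty compact interval. For each of them, the accumulation points of $t_{-jn}$ lie in $\bigcap_j\Phi_g^j(I)$, so $t_{-jn}\to p$ and the projected orbit lies in $W^u(P)$. Now $W^u(P)$ is a finite union of strong unstable leaves, and contains no center arc. So the interval is a point, which proves Item 1.

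A limit of such lifted orbits still has $t_{-jn}\in I$ for $j\geq j_0$, so uniqueness gives Item 2. A lifted orbit below $(u_k)$ must satisfy $t_{-jn}<p-\eta$ for some $j\geq j_0$. Since $I$ is mapped into itself, the same inequality holds for all larger $j$.
\end{proof}

\subsection{Levels given by trapping regions}

Let $C$ be a class and $z\in C$. A \emph{$\delta$-return} is a $\delta$-center pseudo orbit $x_0,\dots,x_n$ with $n\geq1$, which stays within distance $\delta$ of $C$, and whose two endpoints are within distance $\delta$ of $z$. We call $b\in\RR$ a \emph{rising level} at $z$ if there is $\delta>0$ such that $\Phi_g(b)>b$ for every $\delta$-return and every $g\in\cU$ with $|s_g|\leq\delta$. \emph{Falling levels} are defined by the opposite inequality.

\begin{lemma}\label{levels}
Let $t>0$.
\begin{enumerate}
\item If $z+t\notin\Ws(C)$, there is a rising level in $(0,t]$. If $z-t\notin\Ws(C)$, there is a falling level in $[-t,0)$.
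\item If $z+t\notin\Wu(C)$, there is a falling level in $(0,t]$. If $z-t\notin\Wu(C)$, there is a rising level in $[-t,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $z+t\notin\Ws(C)$. Take an open set $U\ni z+t$ with $f(\overline U)\subset U$ and $\overline U\cap C=\emptyset$, and a compact neighborhood $K\subset U$ of $f(\overline U)$. Let $b_0=\inf\{t'>0\colon z+t'\in U\}$. Then $0<b_0<t$, and $z+[0,b_0]$ is disjoint from $U$. So we can choose $b\in(b_0,t]$ with
$$z+b\in U,\qquad (z+[0,b])\cap K=\emptyset.$$
Take $\delta$ so small that both properties hold at all points within distance $\delta$ of $z$, that $d(K,C)>3\delta$, and that $\widetilde g(U)\subset K$ whenever $|s_g|\leq\delta$.

Along a $\delta$-return, consider the lifted orbit with $t_0=b$. For $k\geq1$ we have $x_k+t_k\in K$, hence $|t_k|>2\delta$. If $t_k>0$, then $t_{k+1}>\phi_{g,k}(0)\geq-2\delta$, and therefore $t_{k+1}>0$. By induction $t_n>0$. Since $x_n+t_n\in K$, we get $t_n>b$.

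The other half of Item 1 follows by reversing the orientation. For Item 2, apply the same argument to $\widetilde g^{-1}$ and the maps $\phi_{g,k}^{-1}$, using that $|\phi_{g,k}^{-1}(0)|\leq2\delta\|Df^{-1}\|$.
\end{proof}

\section{Proofs of the main results}

\subsection{The collapse of a barrier creates a cycle}

Let $A$ and $B$ be two $\e$-loops at a point $z$, with $\e\leq\e_1$. Let $\sigma$ be the shift on $\Sigma=\{A,B\}^{\ZZ}$. For $\omega\in\Sigma$, concatenate the loops $\omega_j$ so that $\omega_0$ starts at time $0$, and take the shadow. Denote by $\Phi_{g,\omega}$ the lifted map along the part of the shadow which corresponds to $\omega_0$, and set
$$\Phi^n_{g,\omega}=\Phi_{g,\sigma^{n-1}\omega}\circ\dots\circ\Phi_{g,\omega}.$$
By Lemma~\ref{shadow}, $\Phi_{g,\omega}(t)$ is continuous in $(g,\omega,t)$. In this subsection, time is counted in loops.

\begin{proposition}\label{collapse}
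Assume that $A$ and $B$ have disjoint supports. Let $\Gamma\subset\cU$ be a compact subarc of the family $(f_\tau)$, with endpoints $g_0$ and $g_1$. Let $c<a<b$ be such that, for every $\omega\in\Sigma$:
\begin{enumerate}
\item[\rm(i)] $\Phi_{g,\omega}(c)>c$ and $\Phi_{g,\omega}(b)>b$ for all $g\in\Gamma$;
\item[\rm(ii)] $\Phi_{g_0,\omega}(a)<a$;
\item[\rm(iii)] $\Phi_{g_1,\omega}(c)>b$.
\end{enumerate}
Then every $C^r$-neighborhood of $\Gamma$ contains a map with a heterodimensional cycle. The same holds if $c>a>b$ and all inequalities in {\rm(i)--(iii)} are reversed.
\end{proposition}

\begin{proof}
The last assertion follows from the first one by reversing the orientation of $E^c$.

\paragraph{The choice of a generic arc}
Conditions (i)--(iii) are strict inequalities over compact sets, so they hold for every arc close to $\Gamma$. We may therefore replace $\Gamma$ by a $C^\infty$ arc $(g_s)_{s\in[0,1]}$ in the given neighborhood, such that each $g_s$ has at most one non-hyperbolic periodic orbit. This is a generic property of arcs~\cite{Br,NPT}. Indeed, let $d=\dim M$. For given minimal periods, asking that two points $x,y$ lie on distinct periodic orbits of $g_s$, both with center multiplier $1$, imposes $2d+2$ independent conditions on the $2d+1$ variables $(s,x,y)$.

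Suppose, for a contradiction, that no $g_s$ has a heterodimensional cycle. Write $\Phi_{s,\omega}=\Phi_{g_s,\omega}$ and let
$$S=\big\{s\in[0,1]\colon \Phi^n_{s,\omega}(c)>b\text{ for some }\omega\in\Sigma\text{ and }n\geq1\big\}.$$
By (ii) we have $0\notin S$, and by (iii) we have $1\in S$. We will show that each $s_0\in[0,1]$ has a neighborhood which is either contained in $S$ or disjoint from $S$. This contradicts the connectedness of $[0,1]$.

\paragraph{The fixed points over one of the two loops}
The two supports are disjoint. So for one of the two loops, say $B$, all the periodic points of $g_{s_0}$ on the image of its support by $h_{g_{s_0}}$ are hyperbolic. Let $\beta\in\Sigma$ be the constant sequence $B$. By (i), there is an interval $J$, a neighborhood of $s_0$ in $[0,1]$, such that for $s\in J$ the fixed points of $\Phi_{s,\beta}$ in $[c,b]$ are
$$p_1<q_1<\dots<p_m<q_m\qquad(m\geq0).$$
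They depend continuously on $s$, the $p_i$ are contracting, and the $q_i$ are expanding. Let $P_i$ and $Q_i$ be the corresponding periodic points of $g_s$. The interval $(p_i,q_i)$ projects into $W^u(Q_i)\cap W^s(P_i)$.

\paragraph{A condition which does not depend on the parameter}
Call $\omega\in\Sigma$ \emph{homoclinic} if $\omega_j=B$ for all but finitely many $j$. Its shadow is then asymptotic to the shadow of $\beta$ in both time directions. By Lemma~\ref{asym}, over such an $\omega$ there is a unique lifted orbit converging to $p_i$ in the past, and a unique one converging to $q_i$ in the future. Denote their heights at time $0$ by $u_i(s,\omega)$ and $v_i(s,\omega)$. Both are continuous in $s\in J$.

If $u_i(s,\omega)=v_i(s,\omega)$, then $W^u(P_i)$ meets $W^s(Q_i)$, and $g_s$ has a heterodimensional cycle. Hence $u_i(\cdot,\omega)-v_i(\cdot,\omega)$ has constant sign on $J$. The following condition is thus independent of $s\in J$:
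\begin{itemize}
\item[$(*)$] for every $i\in\{1,\dots,m\}$ there is a homoclinic $\omega^i$ with $u_i(s,\omega^i)>v_i(s,\omega^i)$.
\end{itemize}
It remains to prove the next claim.

\begin{claim}
A parameter $s\in J$ belongs to $S$ if and only if $(*)$ holds.
\end{claim}

We omit $s$ from the notation. Assume first that $\Phi^n_\omega(c)>b$. By continuity we may take $\omega$ homoclinic. The lifted orbit through $u_i(\omega)$ is above $c$ in the far past, hence at all times by (i). So it is above $b$ at time $n$. The lifted orbit through $v_i(\omega)$ is below $b$ in the far future, hence at all times by (i). So $u_i(\omega)>v_i(\omega)$ for every $i$.

Conversely, assume $(*)$ and fix a small $\eta>0$. Apply Item 3 of Lemma~\ref{asym} to a lifted orbit over $\omega^i$ which lies strictly between $v_i(\omega^i)$ and $u_i(\omega^i)$. For all large $N$ we obtain
\begin{equation}\label{jump}
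\Phi^{2N}_{\sigma^{-N}\omega^i}(p_i-\eta)>q_i+\eta,\qquad i=1,\dots,m.
\end{equation}
Next consider the $m+1$ intervals
$$[c,p_1-\eta],\quad[q_1+\eta,p_2-\eta],\quad\dots,\quad[q_m+\eta,b],$$
or the single interval $[c,b]$ if $m=0$. On them $\Phi_\beta(t)>t$. So there are $\theta>0$ and $N'$ such that $\Phi_\omega(t)\geq t+\theta$ on these intervals whenever $\omega_j=B$ for $|j|\leq N'$. Fix $N$ so large that~\eqref{jump} holds, and that each word $W_i=\omega^i_{-N}\cdots\omega^i_{N-1}$ begins and ends with $N'$ letters $B$.

Let $\omega$ be the sequence which reads
$$B^K\,W_1\,B^K\,W_2\cdots W_m\,B^K$$
from time $0$ on, and equals $B$ elsewhere. If $K\theta>b-c$, each block $B^K$ carries the left endpoint of the corresponding interval above its right endpoint. If $K$ is large enough, continuity and~\eqref{jump} show that each block $W_i$ carries $p_i-\eta$ above $q_i+\eta$. All these maps are increasing, so the whole word carries $c$ above $b$. This proves the claim and the proposition.
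\end{proof}

\subsection{Proof of Theorem~\ref{A}}

\begin{proof}[Proof of Item 1]
Let $\mathcal V\subset\cU$ be a $C^r$-open neighborhood of $f$ in which no map has a heterodimensional cycle. Fix $\tau_1\in(0,\tau_2]$ such that $f_\tau\in\mathcal V$ for $|\tau|\leq\tau_1$, and set
\begin{equation}\label{kappa}
\kappa=\min\big\{\min|s_{f_{\tau_1}}|,\ \min|s_{f_{-\tau_1}}|\big\}>0.
\end{equation}
We show that $\Delta=\kappa/3$ works.

Let $C$ be a nontrivial class and $z\in C$. Suppose that $z+[-\Delta,\Delta]$ is contained neither in $\Ws(C)$ nor in $\Wu(C)$. Reversing the orientation and replacing $X$ by $-X$ if necessary, Item 1 of Lemma~\ref{levels} gives a rising level $b\in(0,\Delta]$. Item 2 gives a second level, which is either a rising level $c\in[-\Delta,0)$ or a falling level $a\in(0,\Delta]$. In the latter case $a\neq b$. Let $\delta$ be a constant which works for both levels.

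Choose $\tau_0\in(0,\tau_1)$ such that $|s_{f_\tau}|\leq\delta$ for $|\tau|\leq\tau_0$. Then choose $\e\leq\e_1$ with
$$L\e<\min\{\delta,\Delta\},\qquad L\e<|s_{f_\tau}(x)|\quad\text{for all }x\in M\text{ and }\tau_0\leq|\tau|\leq\tau_1.$$
Lemma~\ref{loops} gives two $\e$-loops $A,B$ at $z$ with disjoint supports. Write $\Phi_\tau=\Phi_{f_\tau,\omega}$. All the statements below hold for every $\omega\in\Sigma$.

Each $\Phi_\tau$ is the lifted map of a $\delta$-return. So the inequalities which define the two levels hold for $|\tau|\leq\tau_0$. By~\eqref{mono}, the inequality of a rising level also holds on $[0,\tau_1]$, and that of a falling level on $[-\tau_1,0]$. Moreover, by~\eqref{phi} and the choice of $\e$, the number $\phi_{f_\tau,k}(0)$ has the sign of $\tau$ for $\tau_0\leq|\tau|\leq\tau_1$. Hence
$$\Phi_\tau(0)>0\ \text{ on }[\tau_0,\tau_1],\qquad\Phi_\tau(0)<0\ \text{ on }[-\tau_1,-\tau_0],\qquad\Phi_{\tau_1}(0)\geq\kappa-L\e>\Delta.$$
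There are three cases.

\medskip\noindent\emph{Case (a): the second level is $c<0$.}
Use the heights $c<0<b$ and the arc from $-\tau_0$ to $\tau_1$. Both $c$ and $b$ rise along this arc. We have $\Phi_{-\tau_0}(0)<0$, and $\Phi_{\tau_1}(c)>c+\kappa>b$ by~\eqref{mono}.

\medskip\noindent\emph{Case (b): the second level is $a\in(0,b)$.}
Use the heights $0<a<b$ and the arc from $\tau_0$ to $\tau_1$. Both $0$ and $b$ rise along this arc. We have $\Phi_{\tau_0}(a)<a$ and $\Phi_{\tau_1}(0)>b$.

\medskip\noindent\emph{Case (c): the second level is $a>b$.}
Use the heights $a>b>0$ and the arc from $-\tau_0$ to $-\tau_1$. Both $a$ and $0$ fall along this arc. We have $\Phi_{-\tau_0}(b)>b$, and $\Phi_{-\tau_1}(a)<a-\kappa<0$ by~\eqref{mono}.

\medskip
In each case Proposition~\ref{collapse} applies, in its reversed form in Case (c). It gives a heterodimensional cycle in $\mathcal V$, which is a contradiction.
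\end{proof}

\begin{proof}[Proof of Item 2]
Choose a point in each nontrivial class. Say that it has stable type if its center arc of radius $\Delta$ lies in the chain stable set of its class, and unstable type otherwise. Let $z\in C$ and $z'\in C'$ be two chosen points of stable type with $d(z,z')<\rho(\Delta)$. Lemma~\ref{near} gives $z'\in\Ws(C)$ and $z\in\Ws(C')$, so $C=C'$. By Item 1, the same argument applies to points of unstable type. The chosen points of each type are thus $\rho(\Delta)$-separated, and there are finitely many of them.
\end{proof}

\subsection{Proof of Corollary~\ref{B}}

We first adapt the intermediate value argument of~\cite{SW} to invariant manifolds. For a hyperbolic periodic point $P$ of $f$, let $P_\tau$ be its continuation for $f_\tau$.

\begin{lemma}\label{connect}
Let $f\in\deph^r_1(M)$, let $P$ be a hyperbolic periodic point, and assume $y\in W^u(P)$ and $y\dashv y'$. Then there are arbitrarily small $\tau$ and points of $W^u(P_\tau)$ arbitrarily close to $y$, which have a forward $f_\tau$-iterate arbitrarily close to $y'$. If $y'\in W^s(Q)$ for a hyperbolic periodic point $Q$, these points can be chosen in $W^s(Q_\tau)$.
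\end{lemma}

\begin{proof}
Take $\tau_0>0$ small, and then $\e$ with $L\e<\min|s_{f_{\pm\tau_0}}|$. Concatenate the backward orbit of $y$, an $\e$-pseudo orbit from $y$ at time $0$ to $y'$ at time $n$, and the forward orbit of $y'$. By Lemma~\ref{shadow}, the shadow is asymptotic to the orbit of $y$ in the past and to the orbit of $y'$ in the future. Along the shadow,
\begin{equation}\label{sign}
\phi_{f_{\tau_0},k}(0)>0>\phi_{f_{-\tau_0},k}(0)\qquad\text{for all }k.
\end{equation}

We define a continuous height $u(\tau)$ at time $0$, for $|\tau|\leq\tau_0$, whose lifted orbit projects into $W^u(P_\tau)$.
\begin{itemize}
\item Suppose that the center is contracted at $P$. Let $u(\tau)$ be given by Lemma~\ref{asym}, applied to the orbit of $P$ and the continuation of the fixed point $0$. By~\eqref{mono}, this attracting fixed point is positive for $\tau_0$ and negative for $-\tau_0$. So~\eqref{sign} gives $u(\tau_0)>0>u(-\tau_0)$. By Item 2 of Lemma~\ref{asym}, $u$ is uniformly small when $\tau_0$ and $\e$ are small.
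\item Suppose that the center is expanded at $P$. Let $u(\tau)=0$. If $\tau_0$ and $\e$ are small, the backward lifted orbit stays close to $0$ until it enters a backward invariant interval around the repelling fixed point. It then converges to this fixed point.
\end{itemize}
In the second part of the statement, define symmetrically a small continuous height $v(\tau)$ at time $n$, whose lifted orbit projects into $W^s(Q_\tau)$. It satisfies $v(\tau_0)\leq0\leq v(-\tau_0)$. In the first part, let $v=0$.

By~\eqref{sign}, the lifted orbit of $u(\tau)$ is positive at time $n$ for $\tau=\tau_0$, and negative for $\tau=-\tau_0$. So it equals $v(\tau)$ at time $n$ for some intermediate $\tau$. Its projection is the required orbit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
The following properties hold on a dense $G_\delta$ subset of $\deph^r_1(M)$.
\begin{itemize}
\item[(G1)] The periodic points are hyperbolic and dense in $\CR(f)$. This follows from the Kupka--Smale theorem and~\cite[Corollary B]{SW}.
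\item[(G2)] Let $P,Q$ be periodic and let $O$ belong to a fixed countable base of $M$. Consider the conditions ``$W^u(P)$ meets $O$'', ``$W^s(P)$ meets $O$'' and ``$W^u(P)$ meets $W^s(Q)$ transversely in $O$''. If one of them holds for the continuations under maps arbitrarily $C^r$-close to $f$, then it holds for $f$. Indeed, these conditions are open, and it is enough to remove the boundaries of countably many open sets.
\item[(G3)] Either $f$ has robust heterodimensional dynamics, or it is $C^r$-far from heterodimensional cycles. Indeed, by~\cite[Theorem A]{LT}, a $C^r$ map with a cycle whose stable dimensions differ by one is $C^r$-approximated by maps with robust heterodimensional dynamics.
\end{itemize}
Let $f$ satisfy these properties and be far from cycles. Note that an intersection of $W^u(P)$ and $W^s(Q)$ is automatically transverse, unless the center is contracted at $P$ and expanded at $Q$.

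\paragraph{The stable dimension is constant on a class}
Suppose that $P$ and $Q$ lie in the same class, with the center contracted at $P$ and expanded at $Q$. By Lemma~\ref{connect} and (G2), $W^u(Q)$ meets $W^s(P)$ transversely, hence robustly. By Lemma~\ref{connect} again, $W^u(P_\tau)$ meets $W^s(Q_\tau)$ for arbitrarily small $\tau$. This gives cycles arbitrarily close to $f$, which is impossible. Item 3 follows.

\paragraph{Classes which contain a center arc}
Such a class contains a periodic point. Indeed, by (G1) there are periodic points close to the midpoint of the arc, and they belong to the class by Lemma~\ref{near}.

\paragraph{Trivial classes}
Let $C$ be trivial. It meets finitely many center leaves. Let $Y$ be the union of the compact ones, together with the convex hulls of $C$ in the non-compact ones. Then $Y$ is a finite invariant union of disjoint points, arcs and circles. These components are permuted cyclically, since $f|_C$ is chain transitive.

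If $Y$ contained no periodic point, it would be a cycle of circles with irrational rotation number. We would then have $C=Y$, contradicting the previous paragraph. So $Y$ contains periodic points, and they are hyperbolic. Hence $f|_Y$ is a Morse--Smale map of a 1-dimensional set, and $C$ is a single periodic orbit. This is Item 2.

\paragraph{Nontrivial classes contain periodic points}
Let $C$ be nontrivial and $z\in C$. We may assume that $C$ contains no center arc. By Theorem~\ref{A}, up to replacing $f$ by $f^{-1}$, we have $z+[-\Delta,\Delta]\subset\Ws(C)$. So on both sides of $z$ there are points of this arc, arbitrarily close to $z$, which are not in $\Wu(C)$. Lemma~\ref{levels} gives a rising level $c<0$ and a falling level $a>0$, both arbitrarily small.

Take an $\e$-loop at $z$ of length $n$, with $\e$ small, and let $x_0$ be the initial point of its periodic shadow. Then $f^n$ maps the arc $x_0+[c,a]$ into itself. By (LP), $\cF^u(z)$ meets $\cF^s(x_0+t)$ for some $t\in(c,a)$. The $f^n$-orbit of $x_0+t$ converges to a periodic point $P$ of the arc, so $P\in\Wu(C)$. Since $P$ is close to $z$, Lemma~\ref{near} gives $P\in\Ws(C)$. Thus $P\in C$.

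\paragraph{Nontrivial classes are homoclinic classes}
Let $P\in C$ be periodic and $x\in C$. By Lemma~\ref{connect}, applied to $f$ and to $f^{-1}$, and by (G2), both $W^u(P)$ and $W^s(P)$ accumulate on $x$. Up to replacing $f$ by $f^{-1}$, we have $x+[-\Delta,\Delta]\subset\Ws(C)$. By (LP), there are points $y\in W^u(P)\cap\Ws(C)$ arbitrarily close to $x$.

For such a point $y\dashv P$. So Lemma~\ref{connect} creates transverse homoclinic points of $P_\tau$ arbitrarily close to $y$. By (G2), $x$ belongs to the homoclinic class of $P$. This homoclinic class is contained in $C$, so it equals $C$. Together with Theorem~\ref{A}, this gives Item 1.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}

\begin{proof}
Let $\mathcal V\subset\deph^r_1(M)$ be an open neighborhood of $f$ in which all maps are $\Omega$-conjugate. Comparing with a map that satisfies (G1), we see that every $g\in\mathcal V$ has dense periodic points in $\Omega(g)$. We also see that the number of fixed points of $g^n$ is finite and independent of $g\in\mathcal V$.

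\paragraph{All periodic points are hyperbolic}
Suppose that $g\in\mathcal V$ has a point $P$ of minimal period $n$ with center multiplier $1$. A small perturbation near $P$ can keep all fixed points of $g^n$, and make this multiplier either smaller or larger than $1$. The two choices give opposite fixed point indices at $P$. For one of them the index differs from the original index, so a new fixed point of $g^n$ appears near $P$. This is impossible.

\paragraph{Conjugacies close to the identity}
For each small $\tau$, choose a conjugacy $k_\tau\colon\Omega(f)\to\Omega(f_\tau)$. The space $C^0(\Omega(f),M)$ has a countable base. For each element $V$ of this base, all but countably many points of the set $\{\tau\colon k_\tau\in V\}$ are accumulated by that set from both sides. So there is $\tau_*$ such that $k_{\tau_*}$ is a limit of maps $k_\tau$, both with $\tau\downarrow\tau_*$ and with $\tau\uparrow\tau_*$.

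Expansiveness and shadowing are invariant under conjugacy, so we may replace $f$ by $f_{\tau_*}$. There is then a set $T$ of non-zero parameters, accumulating on $0$ from both sides, along which $k_\tau\to\id$ uniformly. Apply Proposition~\ref{leaf} to this new $f$. Fix $\tau_1\in(0,\tau_2]$ with $f_\tau\in\mathcal V$ for $|\tau|\leq\tau_1$, and define $\kappa$ by~\eqref{kappa}.

\paragraph{Fixed points on a center leaf are far apart}
Let $\Phi_\tau$ be the return map of $f_\tau$ along a periodic orbit of $f$. Suppose that $p<q$ are consecutive fixed points of $\Phi_0$ with $q-p<\kappa$. Assume $\Phi_0<\id$ on $(p,q)$. The other case is symmetric, using negative $\tau$.

For $\tau\in(0,\tau_1]$, neither $p$ nor $q$ is fixed by $\Phi_\tau$, and all fixed points are hyperbolic. So the number of fixed points in $(p,q)$ is constant on this interval of parameters. It is positive for small $\tau$. It is zero for $\tau_1$, since $\Phi_{\tau_1}(p)\geq p+\kappa>q$. This contradiction shows that distinct fixed points of $\Phi_0$ are at distance at least $\kappa$.

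\paragraph{The center displacement}
Let $\phi_{\tau,x}$ be the lifted map of $f_\tau$ along the true step from $x$ to $f(x)$. Take $\tau\in T$ small and $x\in\Omega(f)$. The points $h_{f_\tau}^{-1}k_\tau(f^jx)$ form a center pseudo orbit which stays close to the orbit of $x$. By plaque expansiveness,
$$h_{f_\tau}^{-1}k_\tau(x)=x+\gamma_\tau(x),\qquad \phi_{\tau,x}(\gamma_\tau(x))=\gamma_\tau(fx),$$
where $\gamma_\tau$ is continuous and tends uniformly to $0$ as $\tau\to0$ in $T$. By Item 3 of Proposition~\ref{leaf}, for $\tau>0>\tau'$ in $T$ there is $\kappa'>0$ such that
\begin{equation}\label{graphs}
\phi_{0,x}(\gamma_\tau(x))\leq\gamma_\tau(fx)-\kappa',\qquad
\phi_{0,x}(\gamma_{\tau'}(x))\geq\gamma_{\tau'}(fx)+\kappa'.
\end{equation}

Let $\Omega^s$ and $\Omega^u$ be the closures of the sets of periodic points with contracted and with expanded center. Their union is $\Omega(f)$. If $P$ is periodic with contracted center, the previous paragraph gives $\Phi_0\geq\id$ on $(-\kappa,0]$ along its orbit. So for $\tau>0$ the small fixed point $\gamma_\tau(P)$ of $\Phi_\tau$ is positive. In the same way $\gamma_\tau(P)<0$ if the center is expanded.

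Thus $\gamma_\tau\geq0$ on $\Omega^s$ and $\gamma_\tau\leq0$ on $\Omega^u$. Both inequalities are strict, because these sets are invariant and $\gamma_\tau(x)\geq0$ implies $\gamma_\tau(fx)>0$. The signs are reversed for $\tau'<0$. We obtain
$$\gamma_{\tau'}<0<\gamma_\tau\ \text{ on }\Omega^s,\qquad\gamma_\tau<0<\gamma_{\tau'}\ \text{ on }\Omega^u.$$
In particular the compact sets $\Omega^s$ and $\Omega^u$ are disjoint.

\paragraph{Shadowing}
Given $\delta>0$, choose $\tau>0>\tau'$ in $T$ with $|\gamma_\tau|,|\gamma_{\tau'}|<\delta/2$. Let $(w_k)$ be a periodic $\e$-pseudo orbit in $\Omega(f)$, with $\e$ small. It stays in $\Omega^s$ or in $\Omega^u$. By~\eqref{graphs} and uniform continuity, the lifted maps along its shadow satisfy
$$\phi_{f,k}(\gamma_\tau(w_k))<\gamma_\tau(w_{k+1}),\qquad\phi_{f,k}(\gamma_{\tau'}(w_k))>\gamma_{\tau'}(w_{k+1}).$$
So the intervals between $\gamma_\tau(w_k)$ and $\gamma_{\tau'}(w_k)$ are forward invariant in the first case and backward invariant in the second. They contain a periodic lifted orbit. It projects to a periodic orbit which $\delta$-shadows $(w_k)$.

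Now take any finite pseudo orbit in $\Omega(f)$ with small jumps. After a small modification its points $w_k$ are periodic. It can then be closed up with jumps of the same size. Indeed, to go back from $w_{k+1}$ to $w_k$, follow the orbit of $w_{k+1}$ for one period, land on $f(w_k)$ instead of $w_{k+1}$, and follow the orbit of $w_k$. So every finite pseudo orbit with small jumps is shadowed by a periodic point. The shadowing property in $\Omega(f)$ follows by compactness.

\paragraph{Expansiveness}
Let $\delta\leq\e_0$ be smaller than $d(\Omega^s,\Omega^u)/4$. Suppose that the orbits of two distinct points $x,y\in\Omega(f)$ stay within distance $\delta$ of each other. Assume $x,y\in\Omega^s$. The case of $\Omega^u$ is symmetric, using forward instead of backward iterates.

By plaque expansiveness $f^ky=f^kx+t_k$ with $|t_k|\leq2\delta$, and we may assume $t_0>0$. For $\tau>0>\tau'$ in $T$, set
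$$a_k=\gamma_\tau(f^kx),\qquad b_k=t_k+\gamma_{\tau'}(f^ky).$$
Choose $\tau$ and $\tau'$ so small that $a_0<b_0$. By~\eqref{graphs}, along the orbit of $x$ we have
$$\phi_{f,k}(a_k)\leq a_{k+1}-\kappa',\qquad\phi_{f,k}(b_k)\geq b_{k+1}+\kappa'.$$
By backward induction, $0<a_k<b_k<2\delta$ for all $k\leq0$.

Choose $k<l<0$ such that $(f^kx,a_k,b_k)$ and $(f^lx,a_l,b_l)$ are very close, and repeat the segment $f^kx,\dots,f^{l-1}x$ periodically. The inequalities above persist, with a smaller margin, at every step of the shadow. So its return map satisfies $\Phi_f(a_k)<a_k$ and $\Phi_f(b_k)>b_k$. The largest fixed point in $(a_k,b_k)$ is not attracting, so it is expanding. It projects to a point of $\Omega^u$ within distance $3\delta$ of $\Omega^s$, contradicting the choice of $\delta$. Hence $f|_{\Omega(f)}$ is expansive.
\end{proof}

\end{document}
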